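\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notations}[Theorem]{Notations}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Azumaya Property of Reduced Stated Skein Algebras\\ Derived from Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Korinman's theorem that the reduced stated skein algebra of a surface with one boundary component and one boundary arc is Azumaya at roots of unity of odd order. The proof rests on one skein relation and a parity count, and it works at every root of unity.
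\end{abstract}

\noindent\textit{Key words:} stated skein algebras; Azumaya algebras; quantum tori; triangulations.

\section{Introduction}

Let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g\geq 1$ with one boundary component, and let $a_\partial$ be an open interval in its boundary. To the marked surface $\mathbf{\Sigma}_g^*=(\Sigma_{g,1},\{a_\partial\})$ and a parameter $A^{1/2}\in\mathbb{C}^*$ one associates the \textit{reduced stated skein algebra} $\overline{\mathcal{S}}_A(\mathbf{\Sigma}_g^*)$ of Costantino and L\^e \cite{CL}. When $A$ is a root of unity, the quotient of this algebra by a generic maximal ideal of its center is a matrix algebra, of some size $D$ called the \textit{PI-degree}. The algebra is \textit{Azumaya} if the same holds for every maximal ideal. The distinction matters for mapping class group representations, because these come from maximal ideals with large stabilizers, which have no reason to be generic.

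Korinman proved in \cite[Theorem~1.1]{K} that $\overline{\mathcal{S}}_A(\mathbf{\Sigma}_g^*)$ is Azumaya when $A$ has odd order. Our purpose is to give an elementary proof, which needs no assumption on the order.

\begin{Theorem}\label{main}
If $A$ is a root of unity, then $\overline{\mathcal{S}}_A(\mathbf{\Sigma}_g^*)$ is Azumaya. If the order $N$ of $A$ is odd, the PI-degree is $N^{3g-1}$.
\end{Theorem}

The argument runs as follows. Each arc $e$ defines an element $x_e$ whose $N$-th power is central. Inverting the edges of a triangulation turns the skein algebra into a quantum torus, and quantum tori are Azumaya. So, given a maximal ideal, it is enough to find a triangulation none of whose edges vanishes modulo this ideal. Resolving a single crossing shows that a triangle never has exactly two vanishing sides. A parity count then gives a triangle with no vanishing side, and next to such a triangle a vanishing edge can always be flipped away.

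The only structure theorem that we quote is the embedding of the skein algebra into the quantum torus of a triangulation (Theorem~\ref{embedding}). By itself, it says nothing about the maximal ideals at which an edge vanishes. The following works are closest to ours.
\begin{enumerate}\itemsep=0pt
\item The proof in \cite{K} describes the center by means of the Chebyshev--Frobenius morphism and relates it to the representation variety with its Fock--Rosly Poisson structure. It then combines the classification of the symplectic leaves \cite{AM,GJS} with the theory of Poisson orders \cite{BG}. None of these tools is used here.
\item Karuo and Korinman \cite{KK} proved the Azumaya property at odd roots of unity for surfaces with at least two boundary arcs and no inner puncture, using the Poisson geometry of cluster algebras \cite{MNTY}. For one boundary arc they rely on \cite{K}.
\item Beyer and Muller \cite{BM} proved that the commutative cluster variety of an unpunctured surface with an odd number of marked points is covered by its cluster tori. The once-marked torus was treated earlier in \cite[Proposition~7.2.2]{MM}. The rule on two vanishing sides, the role of parity and the pentagon move of Section~\ref{sec_comb} all appear in \cite{BM} in the commutative setting. Allegretti and Bridgeland \cite{AB} used a similar minimization over triangulations for framed local systems. We borrow these ideas and prove what we need of them.
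\item It is classical that quantum tori at roots of unity are Azumaya \cite[Proposition~7.2]{DP}, and it is standard to use this to produce generic Azumaya points of skein algebras (see, e.g., \cite{KW}).
\end{enumerate}
Our contribution is to check the rule on two vanishing sides directly in the noncommutative algebra (Lemma~\ref{triangle}), and to deduce Theorem~\ref{main} from it without passing through a commutative model of the center.

\medskip
\noindent\textbf{Plan of the paper.}
Section~\ref{sec_skein} recalls the skein algebra and proves the triangle relation. Section~\ref{sec_comb} finds the triangulation. The Azumaya property is deduced in Section~\ref{sec_alg}. In Section~\ref{sec_rep}, which is not needed for that property, we compute the PI-degree and recall the application to mapping class groups.

\section{Reduced stated skein algebras}\label{sec_skein}

\subsection{Definition and height exchange}

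A \textit{stated tangle} is a framed tangle in $\Sigma_{g,1}\times(0,1)$ whose endpoints lie in $a_\partial\times(0,1)$, have vertical framing and distinct heights, and carry states $+$ or $-$. Isotopies preserve the order of the heights. Thus a stated tangle is determined by its diagram, its states and its height order.

\begin{Definition}[\cite{Le,CL}]
The \textit{stated skein algebra} is the complex vector space spanned by the isotopy classes of stated tangles, modulo the Kauffman bracket relations and L\^e's boundary relations. The product $xy$ places $x$ above $y$. The \textit{reduced stated skein algebra} $\Sk:=\overline{\mathcal{S}}_A(\mathbf{\Sigma}_g^*)$ is its quotient by the ideal generated by the bad arc.
\end{Definition}

The bad arc is the boundary-parallel arc with a prescribed pair of opposite states. It matters to us only through Theorem~\ref{embedding}. Our computations use just two of the defining relations.
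\begin{enumerate}\itemsep=0pt
\item[(K)] A crossing equals $A$ times one of its smoothings plus $A^{-1}$ times the other.
\item[(T)] A small trivial arc whose endpoints have consecutive heights can be replaced by a scalar. The scalar is $0$ if both states are $+$. It is non-zero if the upper state is $+$ and the lower state is $-$.
\end{enumerate}
The non-zero scalar is $A^{-1/2}$ for one order of the two endpoints along $a_\partial$. The other order differs by a kink, hence by a factor $-A^{\pm3}$.

\begin{Lemma}[{height exchange \cite{Le}}]\label{height}
Let $u,v$ be two endpoints of a stated tangle, with consecutive heights and both with state $+$. Exchanging their heights, while keeping the diagram, multiplies the class of the tangle by $A^{\pm1}$. The sign depends only on whether the higher endpoint precedes or follows the lower one along $a_\partial$.
\end{Lemma}

\begin{proof}
Work in a thin horizontal slab near the boundary which contains no other endpoint. There we may bring $u$ next to $v$ and then slide it past $v$, which creates one crossing. Apply (K) to it. One smoothing contains a trivial arc with states $+,+$, so it is zero. The other is the tangle with the two heights exchanged.
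\end{proof}

\subsection{Triangulations and quantum tori}

\begin{Definition}
An \textit{arc} is an isotopy class of properly embedded intervals in $\Sigma_{g,1}$, with endpoints in $a_\partial$, which cannot be isotoped into $a_\partial$. A \textit{triangulation} $\Delta$ is a maximal family of distinct, pairwise disjoint arcs, called its \textit{edges}.
\end{Definition}

If $a_\partial$ is shrunk to a point, these become the usual ideal triangulations of a surface with one marked point on its boundary. Every arc belongs to a triangulation. Every triangulation has $6g-1$ edges, one of which is the boundary-parallel arc $e_\partial$. The other edges are called \textit{inner}.

Apart from the strip cut off by $e_\partial$, the components of the complement of $\Delta$ are the \textit{faces}. A face is a disc bounded alternately by three edges, its \textit{sides}, and three subintervals of $a_\partial$, its \textit{corners}. The three sides are distinct, because if two of them were identified, the corner between them would close up into a circle. So each inner edge is a side of two different faces, while $e_\partial$ is a side of one face.

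\begin{Notations}
For an arc $e$, let $x_e\in\Sk$ be the class of $e$ with both states $+$ and with some fixed height order. By Lemma~\ref{height}, the other height order gives a non-zero multiple of $x_e$. For a suitable orientation of $a_\partial$, which we fix, the same lemma gives
\begin{equation}\label{qcomm}
x_ex_f=A^{\Lambda(e,f)}x_fx_e,\qquad \Lambda(e,f):=\sum_{u\in\partial e,\ v\in\partial f}\sgn(u-v),
\end{equation}
for all edges $e,f$ of a triangulation $\Delta$. Here $\sgn(u-v)$ is $1$, $0$ or $-1$ according as $u$ follows, equals or precedes $v$ along $a_\partial$. The \textit{quantum torus} $\TT_\Delta$ is the $\mathbb{C}$-algebra with generators $x_e^{\pm1}$, $e\in\Delta$, and relations \eqref{qcomm}. It is a domain, and the ordered monomials $x^k$, $k\in\mathbb{Z}^\Delta$, form a basis.
\end{Notations}

\begin{Theorem}[Muller \cite{Mu}, L\^e--Paprocki \cite{LP}, L\^e--Yu \cite{LY}]\label{embedding}
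Let $A^{1/2}\in\mathbb{C}^*$. The element $x_{e_\partial}$ is invertible in $\Sk$. For every triangulation $\Delta$ there is an algebra embedding $\Sk\hookrightarrow\TT_\Delta$ which sends $x_e$ to $x_e$ for all $e\in\Delta$.
\end{Theorem}

This statement combines two published results. In the stated skein algebra, the tangles with only $+$ states span a subalgebra $\Sk^+$, which is Muller's skein algebra \cite[Section~6]{Le}. First, $\Sk^+$ embeds into $\TT_\Delta$ with $x_e\mapsto x_e$. This is \cite[Theorem~6.14]{Mu} for a formal parameter and \cite[Theorem~6.3]{LP} for any non-zero complex parameter. Second, the natural map $\Sk^+\to\Sk$ identifies $\Sk$ with the Ore localization of $\Sk^+$ at the powers of $x_{e_\partial}$ \cite[Theorem~5]{LY}. The embedding extends to this localization because $x_{e_\partial}$ is invertible in $\TT_\Delta$.

\subsection{The triangle relation}

\begin{Lemma}\label{triangle}
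Let $a,b,c$ be the sides of a face of a triangulation, in any order. Then
\[ x_a\in x_b\Sk+x_c\Sk. \]
\end{Lemma}

\begin{proof}
Choose a point $p$ in the corner between $a$ and $b$, and a point $q$ in the corner between $a$ and $c$. Choose two points $u,v$ in the remaining corner, so that $p,q,u,v$ are in this cyclic order around the face. Give the state $+$ to $p,q,u$ and the state $-$ to $v$. Write $[rs]\in\Sk$ for the class of the stated chord of the face joining two of these points, with $r$ higher than $s$.

The chords $pq$, $pu$, $qu$ are isotopic to $a$, $b$, $c$, so $[pq]$, $[pu]$, $[qu]$ are non-zero multiples of $x_a$, $x_b$, $x_c$. By (T), $[uv]$ is a non-zero scalar.

The diagram of the product $[pu][qv]$ has exactly one crossing. Its two smoothings are $pq\sqcup uv$ and $qu\sqcup pv$. In both of them $v$ is the lowest endpoint, and the three endpoints above it have state $+$. By Lemma~\ref{height}, we may permute the heights of these three at the cost of a non-zero scalar. Hence
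\[ [pu][qv]=\lambda\,[pq][uv]+\mu\,[qu][pv] \qquad\text{for some }\lambda,\mu\in\mathbb{C}^*. \]
Solving for $[pq]$ gives the result.
\end{proof}

\begin{Corollary}\label{powers}
With the same notation, $x_a^{2n}\in x_b^n\Sk+x_c^n\Sk$ for every $n\geq1$.
\end{Corollary}

\begin{proof}
Put $J_m:=\sum_{i+j=m}x_b^ix_c^j\Sk$, where $i,j\geq 0$. The elements $x_a,x_b,x_c$ commute up to non-zero scalars, so Lemma~\ref{triangle} gives $x_aJ_m\subset J_{m+1}$. Since $1\in J_0$, we get $x_a^{2n}\in J_{2n}\subset x_b^n\Sk+x_c^n\Sk$.
\end{proof}

\section{Combinatorial study}\label{sec_comb}

\begin{Proposition}\label{comb}
Suppose that some arcs are declared \emph{vanishing}, in such a way that
\begin{enumerate}\itemsep=0pt
\item[$1)$] the arc $e_\partial$ does not vanish,
\item[$2)$] no face of any triangulation has exactly two vanishing sides.
\end{enumerate}
Then some triangulation has no vanishing edge.
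\end{Proposition}

\begin{proof}
Choose a triangulation $\Delta$ with as few vanishing edges as possible. Call a face \textit{clean} if none of its sides vanishes.

Count the pairs formed by a face and a non-vanishing side of it. The edge $e_\partial$ contributes $1$ and every other edge contributes $0$ or $2$, so the total is odd. Some face therefore has an odd number of non-vanishing sides. By $2)$ this number is $3$, so there is a clean face.

Suppose that $\Delta$ has a vanishing edge. As the surface is connected, some clean face $F_1$ shares a side with a face $F_2$ which is not clean. Let $e$ be a vanishing side of $F_2$. It is inner by $1)$, so it is a side of a second face $F_3$. Moreover $F_3\neq F_1$, since $F_1$ is clean. Gluing the three faces along these two edges gives a pentagon, whose outer sides may be identified in the surface. Number its corners cyclically so that
\[ F_1=123,\qquad F_2=134,\qquad F_3=145,\qquad e=14. \]
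Replacing $\{13,14\}$ by any two non-crossing diagonals of the pentagon gives a triangulation of the surface. Hence $2)$ applies to every triangle of the pentagon.

The arcs $12$, $23$ and $13$ do not vanish, and $14$ does. By $2)$ for the triangle $124$, the diagonal $24$ does not vanish. By $2)$ for the triangle $235$, at least one of $25$ and $35$ does not vanish. So one of the non-crossing pairs $\{24,25\}$ and $\{13,35\}$ contains no vanishing arc. Substituting it for $\{13,14\}$ lowers the number of vanishing edges, a contradiction.
\end{proof}

\section{Algebraic study}\label{sec_alg}

From now on, $A$ is a root of unity of order $N$. By Theorem~\ref{embedding}, $\Sk$ is a domain. Let $Z$ be its center and $K$ the fraction field of $Z$.

\subsection{Azumaya algebras and quantum tori}

\begin{Definition}
The \textit{PI-degree} of $\Sk$ is the number $D$ such that $\dim_K(\Sk\otimes_ZK)=D^2$. The algebra $\Sk$ is \textit{Azumaya} if $\Sk/\mathfrak{m}\Sk\cong\Mat_D(\mathbb{C})$ for every maximal ideal $\mathfrak{m}$ of $Z$.
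\end{Definition}

For a triangulation $\Delta$, extend $\Lambda$ to a bilinear form on $\mathbb{Z}^\Delta$. Let $L_\Delta\supset N\mathbb{Z}^\Delta$ be the subgroup of those $k$ such that $\Lambda(k,l)\equiv0\pmod N$ for all $l$. We include the proof of the following classical fact.

\begin{Lemma}[\cite{DP}]\label{torus}
The center $C_\Delta$ of $\TT_\Delta$ is spanned by the $x^k$ with $k\in L_\Delta$, and $\TT_\Delta$ is a free $C_\Delta$-module of rank $[\mathbb{Z}^\Delta:L_\Delta]$. For every maximal ideal $\mathfrak{n}$ of $C_\Delta$, the quotient $\TT_\Delta/\mathfrak{n}\TT_\Delta$ is a complex matrix algebra of dimension $[\mathbb{Z}^\Delta:L_\Delta]$.
\end{Lemma}

\begin{proof}
Conjugation by $x^l$ multiplies $x^k$ by $A^{\Lambda(l,k)}$. This character of $l$ depends only on the class of $k$ modulo $L_\Delta$, and determines that class. The description of the center follows, and the monomials $x^k$, for $k$ in a set of coset representatives, form a basis over it.

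The algebra $C_\Delta$ is finitely generated, so $C_\Delta/\mathfrak{n}=\mathbb{C}$. The same monomials therefore form a $\mathbb{C}$-basis of $\TT_\Delta/\mathfrak{n}\TT_\Delta$. They are units, and they are eigenvectors of the conjugations with distinct characters. A non-zero two-sided ideal is stable under conjugation, so it contains one of them. Hence the quotient is simple.
\end{proof}

For $e\in\Delta$, the element $x_e^N$ is central in $\TT_\Delta$ by \eqref{qcomm}, hence in $\Sk$. So $x_e^N\in Z$ for every arc $e$. Put
\[ z_\Delta:=\prod_{e\in\Delta}x_e^N\in Z. \]
Inverting $z_\Delta$ inverts every $x_e$ with $e\in\Delta$, so Theorem~\ref{embedding} gives
\begin{equation}\label{chart}
\Sk[z_\Delta^{-1}]=\TT_\Delta\qquad\text{and, taking centers,}\qquad Z[z_\Delta^{-1}]=C_\Delta.
\end{equation}
In particular $D$ is finite, and $D^2=[\mathbb{Z}^\Delta:L_\Delta]$ for every $\Delta$.

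\subsection{Proof of the Azumaya property}

\begin{Proposition}\label{cover}
A two-sided ideal of $\Sk$ which contains a power of $z_\Delta$ for every triangulation $\Delta$ is equal to $\Sk$.
\end{Proposition}

\begin{proof}
Otherwise it lies in a maximal two-sided ideal $P$. Since $\Sk/P$ is simple, a central element either belongs to $P$ or is invertible modulo $P$. Declare an arc $e$ vanishing if $x_e^N\in P$.

The arc $e_\partial$ does not vanish, because $x_{e_\partial}$ is a unit. If two sides $b,c$ of a face vanish, then the third side $a$ satisfies $x_a^{2N}\in P$ by Corollary~\ref{powers}, so it vanishes too. Proposition~\ref{comb} now gives a triangulation $\Delta$ with no vanishing edge. Then $z_\Delta$ is invertible modulo $P$, a contradiction.
\end{proof}

It remains to pass from ideals of $\Sk$ to ideals of $Z$. For odd $N$, the next lemma also follows from Nakayama's lemma and the known finiteness of $\Sk$ over $Z$ \cite{K2}. A trace argument avoids that reference.

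\begin{Lemma}\label{proper}
If $\mathfrak{m}$ is a maximal ideal of $Z$, then $\mathfrak{m}\Sk\neq\Sk$.
\end{Lemma}

\begin{proof}
For $s\in\Sk$, let $\tau(s)\in K$ be the trace of left multiplication by $s$ on $\Sk\otimes_ZK$, divided by $D^2$. The map $\tau$ is $Z$-linear and $\tau(1)=1$. Computing the trace in a basis of $\TT_\Delta$ over $C_\Delta$ shows that $\tau(s)\in Z[z_\Delta^{-1}]$ for every $\Delta$. So the two-sided ideal $\{t\in\Sk : \tau(s)t\in\Sk\}$ contains a power of every $z_\Delta$. By Proposition~\ref{cover} it contains $1$, that is, $\tau(s)\in\Sk\cap K=Z$. Therefore $\tau(\mathfrak{m}\Sk)\subset\mathfrak{m}$, and $1\notin\mathfrak{m}\Sk$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
Let $\mathfrak{m}$ be a maximal ideal of $Z$. By Lemma~\ref{proper} and Proposition~\ref{cover}, there is a triangulation $\Delta$ with $z_\Delta\notin\mathfrak{m}$. Then $z_\Delta$ is invertible modulo $\mathfrak{m}$. By \eqref{chart}, $\mathfrak{n}:=\mathfrak{m}C_\Delta$ is a maximal ideal of $C_\Delta$ and $\Sk/\mathfrak{m}\Sk\cong\TT_\Delta/\mathfrak{n}\TT_\Delta$. By Lemma~\ref{torus}, this algebra is isomorphic to $\Mat_D(\mathbb{C})$.
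\end{proof}

\begin{Remark}
The proof shows that finitely many of the $z_\Delta$ generate the unit ideal of $Z$. By \eqref{chart} and Lemma~\ref{torus}, it follows that $Z$ is a finitely generated algebra and that $\Sk$ is a projective $Z$-module of rank $D^2$, since both properties are Zariski local. So the finiteness conditions usually included in the definition of an Azumaya algebra hold as well.
\end{Remark}

\section{Representations}\label{sec_rep}

\subsection{The PI-degree}

In this section $N$ is odd. The value of $D$ was first computed in \cite{K2}. We recover it from \eqref{qcomm}.

\begin{proof}[Proof of the second assertion of Theorem~\ref{main}]
Fix a triangulation $\Delta$. We show that $k\in L_\Delta$ if and only if $k(e)\equiv0$ for every inner edge $e$, where congruences are modulo $N$. As there are $6g-2$ inner edges, this gives $D^2=N^{6g-2}$.

The endpoints of $e_\partial$ are the first and the last along $a_\partial$, so $\Lambda(e_\partial,\cdot)=0$. This proves one implication.

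Conversely, let $k\in L_\Delta$. For an endpoint $u$ of an edge $e$ put $k(u):=k(e)$, and define $\phi(v):=\sum_uk(u)\sgn(u-v)$, the sum being over all endpoints. Then
\begin{enumerate}\itemsep=0pt
\item[(i)] $\phi(v)+\phi(v')=\Lambda(k,e)\equiv0$ if $v,v'$ are the two endpoints of an edge $e$,
\item[(ii)] $\phi(v)-\phi(w)=k(v)+k(w)$ if $w$ is the endpoint following $v$ along $a_\partial$.
\end{enumerate}
Go around a face so that its corners are traversed in the direction of $a_\partial$. Let $e_i$, $i\in\mathbb{Z}/3\mathbb{Z}$, be its successive sides and let $t_i$ be the terminal endpoint of $e_i$. By (i) and (ii),
\[ \phi(t_i)+\phi(t_{i+1})\equiv k(e_i)+k(e_{i+1})\qquad\text{for all }i. \]
Since $2$ is invertible modulo $N$, these three congruences give $\phi(t_i)\equiv k(e_i)$. An inner edge $e$ is traversed in opposite directions by its two faces, so $\phi\equiv k(e)$ at both of its endpoints. Then (i) gives $2k(e)\equiv0$, so $k(e)\equiv0$.
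\end{proof}

\subsection{Mapping class group action}

The mapping class group $\Mod(\Sigma_{g,1})$ acts on stated tangles, hence on $\Sk$ and on $Z$. The second assertion below is the way in which Theorem~\ref{main} is applied in \cite{K}.

\begin{Corollary}
Let $\mathfrak{m}$ be a maximal ideal of $Z$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] Up to isomorphism, exactly one irreducible representation of $\Sk$ is annihilated by $\mathfrak{m}$. It has dimension $N^{3g-1}$, and it extends to $\TT_\Delta$ for some triangulation $\Delta$.
\item[$2.$] The stabilizer $G\subset\Mod(\Sigma_{g,1})$ of $\mathfrak{m}$ has a projective representation $G\to\PGL_{N^{3g-1}}(\mathbb{C})$ which induces the action of $G$ on $\Sk/\mathfrak{m}\Sk$ by conjugation.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have shown that $\Sk/\mathfrak{m}\Sk$ is a quotient of some $\TT_\Delta$ and is isomorphic to $\Mat_{N^{3g-1}}(\mathbb{C})$. This algebra has a single simple module, and its automorphism group is $\PGL_{N^{3g-1}}(\mathbb{C})$.
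\end{proof}

\end{document}
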